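\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\E{{\mathcal E}}
\def\ov{\overline}
\def\p{\partial}
\def\sm{\setminus}
\def\vol{\operatorname{vol}}

\begin{document}
\title{\bf On Finiteness of the Curvature Constants of Bergman Metrics on Riemann Surfaces and Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Every number $2/m$, $m=1,2,\dots$, is the constant holomorphic sectional curvature of the Bergman metric of some non-pseudoconvex domain in $\CC^2$. We prove that, in contrast, only finitely many constants occur on smooth affine surfaces. In any dimension $n$, we show that curvature $2/m$ on a smooth affine variety forces the canonical volume of a compactification to be at least of order $m^{n+1-\epsilon}$, while its geometric genus is of order $m^n$.

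In dimension one no algebraicity is assumed. The constants $-1$, $2$, $1$, $2/3$ and $1/2$ all occur on open Riemann surfaces, and no other constant does, with the possible exception of $2/5$ and $1/3$.

The proofs use the push-forward of the Bergman kernel to projective space. Calabi's rigidity theorem determines its moments up to order $m$, and its density is strictly subharmonic off the branch locus. These two facts force a large branch locus.
\end{abstract}

\section{Introduction}

The uniformization problem for Bergman metrics of constant holomorphic sectional curvature goes back to Lu \cite{Lu}, who characterized the ball among bounded domains with complete Bergman metric. After work of Dong and Wong \cite{DW}, the completeness hypothesis was removed by Huang and Li, in part with Treuer \cite{HL1}. In \cite{HL2}, Huang and Li also removed the hypothesis that the Bergman space separates points. The non-positive case is therefore settled for Stein manifolds: the only constant is $-2/(n+1)$, and the only examples are complements of closed pluripolar sets in the ball.

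A positive constant must have the form $2/m$ with $m$ a positive integer. Domains with curvature $2$ were found in \cite{HL1} and \cite{HK}. Bhat, Ganguly, Nandi and Xiao \cite{BGNX} then realized every value $2/m$ by a Reinhardt domain in $\CC^n$, for each $n\ge2$. These domains are not pseudoconvex. Stein examples were constructed in \cite{HL2}. They are affine open subsets of double covers of $\PP^n$, and they have curvature $2$. This paper studies whether the abundance found in \cite{BGNX} persists for Stein manifolds. We show that it fails for all open Riemann surfaces and for all affine surfaces.

All manifolds are connected. We call $M$ \emph{compactifiable} if it is biholomorphic to the complement of a closed, locally pluripolar set in a compact complex manifold $X$. Every smooth affine or quasi-projective variety is compactifiable.

\begin{theorem}\label{thm1}
Only finitely many real numbers occur as the constant holomorphic sectional curvature of the Bergman metric of a compactifiable complex manifold of dimension two. In particular, this holds for smooth affine surfaces.
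\end{theorem}

Theorem \ref{thm1} is a consequence of the following estimate, which holds in every dimension. We write $\vol(X)=\limsup_{k\to\infty} n!\,k^{-n}h^0(X,kK_X)$ for the canonical volume.

\begin{theorem}\label{thm2}
For every $n\ge1$ and $0<\epsilon<1$ there is a constant $c(n,\epsilon)>0$ with the following property. Let $M\subset X$ be a compactifiable manifold of dimension $n$ whose Bergman metric is well defined and has constant holomorphic sectional curvature $2/m$. Let $B\subset\PP^n$ be the branch locus of its developing map (see Section 2). Then
\[
\deg B\ \ge\ c(n,\epsilon)\,m^{2-\epsilon},\qquad
\vol(X)\ \ge\ c(n,\epsilon)\,m^{n+1-\epsilon}.
\]
\end{theorem}

For a double cover of $\PP^n$ branched along a smooth hypersurface, the relation between $m$ and $B$ is $\deg B=2(m+n+1)$. Thus the construction of \cite{HL2} produces only finitely many constants in each dimension, however the hypersurface is chosen.

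In dimension one we need no compactification, and the bound is explicit.

\begin{theorem}\label{thm3}
Let $M$ be an open Riemann surface whose Bergman metric is well defined and has constant curvature $c>0$. Then $c=2/m$ with $1\le m\le6$, and $M$ is biholomorphic to a hyperelliptic curve of genus $m+1$ with a closed polar set removed.
\end{theorem}

The last section shows that this bound is close to optimal.

\begin{proposition}\label{prop-ex}
For $m=1,2,3,4$ there is a smooth affine curve whose Bergman metric is well defined and has constant curvature $2/m$.
\end{proposition}

The case $m=1$ is the example of \cite{HL2}. Let $\mathcal S_1$ be the set of constants that occur on one-dimensional Stein manifolds. Together with \cite[Theorem 1.2]{HL2}, the last two statements give
\[
\Big\{-1,\,2,\,1,\,\tfrac23,\,\tfrac12\Big\}\ \subset\ \mathcal S_1\ \subset\
\Big\{-1,\,2,\,1,\,\tfrac23,\,\tfrac12,\,\tfrac25,\,\tfrac13\Big\}.
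\]

These results fall short of a full classification. We do not decide whether $2/5$ and $1/3$ belong to $\mathcal S_1$, and we do not prove finiteness for arbitrary Stein surfaces. We also do not settle the conjecture of Huang and Li that a pseudoconvex domain in $\CC^n$ cannot have positive constant Bergman curvature. In connection with that conjecture, we mention that Yuan \cite{Yu} has constructed pseudoconvex domains with nonzero finite-dimensional Bergman spaces; their Bergman forms are degenerate.

The use of Calabi's theorem to turn a curvature condition into a moment condition comes from \cite{HL1,HL2,BGNX}. The moment condition says that a certain measure is a design in the sense of Delsarte, Goethals and Seidel \cite{DGS}. The dimension count in Section 3 is modelled on their lower bound for the size of a design, and Proposition \ref{hole} is analogous to Yudin's covering bound \cite{Yud}. Those results concern the support of a discrete measure, whereas our measure has full support. The point here is that its density is strictly subharmonic off the branch locus, so that the branch locus can take the place of the support. The use of the Bogomolov--Miyaoka--Yau inequality to control a canonical map follows Beauville \cite{Be}.

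\section{Preliminaries}

Let $M$ be a complex manifold of dimension $n$. Its Bergman space $A^2(M)$ consists of the holomorphic $n$-forms of finite norm for the inner product $(\phi,\psi)=i^{n^2}\int_M\phi\wedge\ov\psi$. For an orthonormal basis $\{\phi_j\}$, put
\[
\mathcal K_M=i^{n^2}\sum_j\phi_j\wedge\ov{\phi_j}.
\]
We regard this Bergman kernel as a positive measure of total mass $\dim A^2(M)$. In a chart where $\phi_j=f_j\,dz_1\wedge\dots\wedge dz_n$, put $k_M=\sum|f_j|^2$. The Bergman metric is well defined if $k_M>0$ and $i\p\ov\p\log k_M>0$ everywhere. The symbol $K_X$ is reserved for the canonical bundle.

On $\PP^n$ we use the Fubini--Study form $\omega=i\p\ov\p\log(1+|z|^2)$, whose holomorphic sectional curvature is $2$. Let $\sigma$ be its volume measure, normalized to have mass one, and let $\Delta u=\operatorname{tr}_\omega(i\p\ov\p u)$. The eigenvalues of $-\Delta$ are $l(l+n)$, $l\ge0$. The corresponding eigenspaces $H_l$ satisfy $\dim H_l\le C_n(1+l)^{2n-1}$, and
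\[
\E_m:=\operatorname{span}\Big\{\frac{z^\alpha\ov z^{\beta}}{(1+|z|^2)^m}:\ |\alpha|,|\beta|\le m\Big\}=H_0\oplus\dots\oplus H_m ;
\]
see \cite{BGM}. With $N=\binom{m+n}{n}$ and $c_\alpha=\frac{m!}{\alpha!\,(m-|\alpha|)!}$, one has
\begin{equation}\label{moments}
\int_{\PP^n}\frac{z^\alpha\ov z^{\beta}}{(1+|z|^2)^m}\,d\sigma=\frac{\delta_{\alpha\beta}}{Nc_\alpha},\qquad |\alpha|,|\beta|\le m.
\end{equation}

The next statement is a known consequence of Calabi's rigidity theorem \cite{Ca}; compare \cite{HL1,BGNX}. We include the proof because point separation is not assumed.

\begin{proposition}\label{calabi}
Suppose that the Bergman metric of $M$ is well defined and has constant holomorphic sectional curvature $c>0$. Then $c=2/m$ for a positive integer $m$. There are a form $\phi\in A^2(M)$ and meromorphic functions $z_1,\dots,z_n$ on $M$, with $dz_1\wedge\dots\wedge dz_n\not\equiv0$, such that $\{\sqrt{c_\alpha}\,z^\alpha\phi\}_{|\alpha|\le m}$ is an orthonormal basis of $A^2(M)$. If $\pi=[1,z_1,\dots,z_n]$, then the probability measure $\mu=N^{-1}\pi_*\mathcal K_M$ satisfies
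\begin{equation}\label{design}
\int_{\PP^n}\psi\,d\mu=\int_{\PP^n}\psi\,d\sigma\qquad\text{for all }\psi\in\E_m .
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=2/c$. By Bochner's theorem \cite{Bo}, there is a coordinate ball $(U,z)$ centered at $0$ on which the Bergman form equals $\lambda\omega$. Thus $k_M=|h|^2(1+|z|^2)^\lambda$ on $U$, with $h$ holomorphic and nowhere zero. Since $k_M/|h|^2$ is a sum of squared moduli of holomorphic functions, its Taylor coefficients $\binom{\lambda}{j}$ of $|z_1|^{2j}$ are all non-negative. Hence $\lambda=m$ is an integer.

Restriction to $U$ identifies $A^2(M)$ with a Hilbert space of functions on $U$. By polarization, its reproducing kernel is $\sum_\alpha c_\alpha\, z^\alpha h(z)\,\ov{w^\alpha h(w)}$. A reproducing kernel determines its Hilbert space, and the functions $\sqrt{c_\alpha}z^\alpha h$ are linearly independent. So they are the coefficients of an orthonormal basis of $A^2(M)$. Let $\phi$ be the form with coefficient $h$. Each $z_j$ is a quotient of two elements of $A^2(M)$ and therefore extends meromorphically to $M$. The formula for the basis holds on $M$ by the identity theorem.

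It follows that $\mathcal K_M=(1+|z|^2)^m\,i^{n^2}\phi\wedge\ov\phi$, and so
\[
\int_{\PP^n}\frac{z^\alpha\ov z^{\beta}}{(1+|z|^2)^m}\,d\mu=\frac1N\,(z^\alpha\phi,z^\beta\phi)=\frac{\delta_{\alpha\beta}}{Nc_\alpha}.
\]
Comparison with \eqref{moments} gives \eqref{design}.
\end{proof}

We call $\pi$ the \emph{developing map}. Suppose in addition that $M\subset X$ is compactifiable. Closed pluripolar sets are removable for $L^2$ holomorphic functions \cite[Lemma 1]{Ir}, so $A^2(M)=H^0(X,K_X)$. In particular, the $z_j$ are algebraically independent meromorphic functions on $X$. By the theorems of Moishezon and Hironaka, we may replace $X$ by a modification and assume that $X$ is projective and that $\pi:X\to\PP^n$ is a generically finite morphism. This changes neither $H^0(X,K_X)$, nor $\mu$, nor $\vol(X)$.

Let $X\to\widehat X\to\PP^n$ be the Stein factorization of $\pi$. The \emph{branch locus} $B$ is the reduced branch locus of the finite map $\widehat X\to\PP^n$. By purity it is a hypersurface. The degree $d$ of $\pi$ is at least $2$, because $H^0(X,K_X)\ne0$. As $\PP^n$ is simply connected, $B$ is not empty.

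\begin{lemma}\label{density}
In this situation $\mu=\rho\,\sigma$, where $\rho$ is smooth on $\PP^n\sm B$ and
\[
\Delta\rho\ \ge\ n(m+n+1)\,\rho\qquad\text{on }\PP^n\sm B .
\]
\end{lemma}

\begin{proof}
The measure $\mu$ gives no mass to $B$. Over $\PP^n\sm B$, the space $\widehat X$ is an unramified covering and hence smooth. The birational map $\widehat X\dashrightarrow X$ is regular in codimension one. By Hartogs' theorem, every element of $H^0(X,K_X)$ is therefore holomorphic on this covering.

Over a small ball in $\CC^n\sm B$, write $\phi=f_\nu\,dz_1\wedge\dots\wedge dz_n$ on the $\nu$-th sheet. The density of $\sigma$ with respect to Lebesgue measure is a constant times $(1+|z|^2)^{-n-1}$. Hence, for a constant $C>0$,
\[
\rho=C\,(1+|z|^2)^{m+n+1}\sum_{\nu=1}^d|f_\nu|^2 .
\]
The same formula holds in the other standard charts of $\PP^n$, with $z_j^m\phi$ in place of $\phi$. Since $\log\sum|f_\nu|^2$ is plurisubharmonic, we have $\Delta\rho\ge\rho\,\Delta\log\rho\ge n(m+n+1)\rho$ wherever $\rho>0$. A zero of $\rho$ is a minimum, so the inequality holds there as well.
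\end{proof}

\section{Positive constant curvature on Riemann surfaces}

We begin with a classical observation.

\begin{lemma}\label{genus}
The genus of a Riemann surface $M$ is at most $\dim A^2(M)$.
\end{lemma}

\begin{proof}
Suppose that $M$ contains $g$ disjoint handles. The Poincar\'e duals of their standard cycles are $2g$ closed real one-forms with compact support and standard symplectic intersection matrix. Their complex span contains a subspace $V$ of dimension $g$ on which $i\int\alpha\wedge\ov\alpha$ is positive definite.

For $\alpha\in V$, let $h$ be its $L^2$ projection onto the orthogonal complement of $dC_c^\infty(M)$. Then $h$ is closed and co-closed, so $h^{1,0}\in A^2(M)$. Since $h=\lim(\alpha-du_j)$ in $L^2$ with $u_j\in C_c^\infty(M)$, Stokes' theorem gives
\[
\|h^{1,0}\|^2-\|h^{0,1}\|^2=i\int_M h\wedge\ov h=i\int_M\alpha\wedge\ov\alpha .
\]
Thus the linear map $\alpha\mapsto h^{1,0}$ is injective on $V$.
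\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{calabi}, $c=2/m$ and $\dim A^2(M)=m+1$. By Lemma \ref{genus}, $M$ has finite genus, so it is biholomorphic to a domain in a compact Riemann surface $X$ \cite{Bo28}. A domain in $X$ with non-polar complement has an infinite-dimensional Bergman space \cite{GGV}. Hence $X\sm M$ is polar, $A^2(M)=H^0(X,K_X)$, and $X$ has genus $m+1$.

The canonical system of $X$ has no base points, and it is spanned by $\phi,z\phi,\dots,z^m\phi$. Therefore $K_X\cong\pi^*\mathcal O(m)$, and taking degrees gives $2m=md$. So $d=2$ and $X$ is hyperelliptic. By the Riemann--Hurwitz formula, $B$ consists of $2m+4$ points.

We claim that
\begin{equation}\label{claim}
\psi\in\E_m,\quad\psi\ge0,\quad\psi|_B=0\qquad\Longrightarrow\qquad\psi\equiv0 .
\end{equation}
Near a point of $B$, choose coordinates in which $\pi$ is $t\mapsto w=t^2$. The Bergman kernel is a smooth form on $X$, so
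\[
\rho(w)=\frac{\kappa(\sqrt w)+\kappa(-\sqrt w)}{|w|}
\]
with $\kappa$ smooth. Consequently $\rho=O(|w|^{-1})$ and $|\nabla\rho|=O(|w|^{-2})$. A function $\psi$ as in \eqref{claim} has a minimum at $w=0$, so $\psi=O(|w|^2)$ and $|\nabla\psi|=O(|w|)$.

Let $G_r$ be the complement in $\PP^1$ of the discs $\{|w|\le r\}$ around the points of $B$. By the estimates just given, the boundary terms in Green's formula are $O(r)$. With Lemma \ref{density} we obtain
\[
\int_{G_r}\rho\,\Delta\psi\,d\sigma=\int_{G_r}\psi\,\Delta\rho\,d\sigma+O(r)\ \ge\ (m+2)\int_{G_r}\psi\,d\mu+O(r).
\]
Let $r\to0$. Since $\Delta\psi\in\E_m$, identity \eqref{design} yields
\[
0=\int\Delta\psi\,d\sigma=\int\Delta\psi\,d\mu\ \ge\ (m+2)\int\psi\,d\mu=(m+2)\int\psi\,d\sigma .
\]
This proves \eqref{claim}.

The space $\E_m$ is invariant under rotations, so in applying \eqref{claim} we may assume that $\infty\notin B$. Put $a=\lfloor m/2\rfloor$ and $b=m-a$. Let $Q(z,\ov z)$ be a polynomial of degree at most $a$ in $z$ and at most $b$ in $\ov z$. Then $|Q|^2/(1+|z|^2)^m$ is a non-negative element of $\E_m$. By \eqref{claim}, the linear map $Q\mapsto Q|_B$ is injective. Hence
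\[
\Big\lfloor\frac{(m+2)^2}{4}\Big\rfloor=(a+1)(b+1)\ \le\ 2(m+2).
\]
This fails when $m+2\ge9$, and so $m\le6$.
\end{proof}

\section{Positive constant holomorphic sectional curvature in higher dimensions}

When $n\ge2$ the branch locus has positive dimension, and the count above no longer produces a test function vanishing on it. We use instead a test function supported in a ball that misses $B$. All balls are taken in the Fubini--Study metric.

\begin{proposition}\label{hole}
For $n\ge1$ and $0<\eta<1$ there is $m_0(n,\eta)$ with the following property. Let $m\ge m_0$, and let $\mu$ be a probability measure on $\PP^n$ satisfying \eqref{design}. Then there is no ball of radius $m^{-1+\eta}$ on which $\mu$ has a smooth density $\rho$ with respect to $\sigma$ such that $\Delta\rho\ge\rho$.
\end{proposition}

\begin{proof}
Fix an integer $k$ with $2k\eta>3n+2$. In this proof, $c$ and $C$ denote positive constants depending only on $n$ and $k$.

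Let $\psi$ be a smooth function, and write $\psi=\sum_l\psi_l$ with $\psi_l\in H_l$. The unitary group acts transitively on $\PP^n$, so the reproducing kernel of $H_l$ equals $\dim H_l$ on the diagonal. Thus $\sup|\psi_l|\le(\dim H_l)^{1/2}\|\psi_l\|_{L^2(\sigma)}$. By \eqref{design} and the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\begin{split}
\Big|\int\psi\,d\mu-\int\psi\,d\sigma\Big|
&\le\sum_{l>m}\sup|\psi_l|
\le\Big(\sum_{l>m}\frac{\dim H_l}{l^{4k}}\Big)^{1/2}\|\Delta^k\psi\|_{L^2(\sigma)}\\
&\le C\,m^{n-2k}\sup|\Delta^k\psi| .
\end{split}
\end{equation}

Suppose that a ball of radius $r=m^{-1+\eta}$ as in the statement exists, with $m$ large. Rescale a fixed cut-off function in an affine chart centered at the center of the ball. This gives a smooth $\chi\ge0$, compactly supported in the ball, with
\[
\int\chi\,d\sigma\ge c\,r^{2n},\qquad|\Delta^j\chi|\le C\,r^{-2j}\quad(0\le j\le k+1).
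\]
Put $\psi=\chi-\Delta\chi$. Integration by parts gives
\[
\int\psi\,d\mu=\int\chi\,(\rho-\Delta\rho)\,d\sigma\le0,\qquad
\int\psi\,d\sigma=\int\chi\,d\sigma\ge c\,r^{2n}.
\]
By \eqref{tail}, $c\,r^{2n}\le C\,m^{n-2k}r^{-2k-2}$. Since $r^{-1}\le m$ and $mr=m^\eta$, it follows that
\[
c\ \le\ C\,m^{n}\,r^{-2n-2}\,(mr)^{-2k}\ \le\ C\,m^{3n+2-2k\eta}.
\]
By the choice of $k$, this is impossible for large $m$.
\end{proof}

We next bound the degree of the branch locus from above. The facts about volumes and vanishing used below can be found in \cite{La}.

\begin{lemma}\label{volume}
Let $\pi:X\to\PP^n$ and $B$ be as in Section 2. Then $\vol(X)\ge m^n$. If $m\ge n$, then
\[
\vol(X)\ \ge\ \frac{n}{2\cdot3^n}\,m^{n-1}\deg B .
\]
\end{lemma}

\begin{proof}
Let $H=\pi^*\mathcal O(1)$. It is nef and big, with $H^n=d$. Let $Z_0,\dots,Z_n$ be the pulled-back homogeneous coordinates, so that $z_j=Z_j/Z_0$. The meromorphic section $\phi/Z_0^m$ of $K_X-mH$ equals $z_j^m\phi/Z_j^m$ for each $j$. It is therefore holomorphic everywhere. Thus $K_X-mH$ is effective, and $\vol(X)\ge m^nd\ge m^n$.

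Choose general members of $\pi^*|\mathcal O(1)|$ cutting out a chain
\[
X=X_0\supset X_1\supset\dots\supset X_{n-1}=\Gamma .
\]
By Bertini's theorem, each $X_j$ is smooth and irreducible. The curve $\Gamma$ is a $d$-sheeted cover of a general line. This line meets $B$ transversally in $\deg B$ general points, and the cover is ramified over each of them. If $g$ is the genus of $\Gamma$, the Riemann--Hurwitz formula gives $\deg B\le2g-2+2d$. Moreover, $2g-2=(K_X+(n-1)H)\cdot H^{n-1}\ge0$. Hence
\begin{equation}\label{RH}
2g-2+d\ \ge\ \tfrac12\deg B .
\end{equation}

For $0\le j\le n-2$, the Kawamata--Viehweg theorem gives
\[
H^1\big(X_j,K_{X_j}+(n-j-1)H\big)=0 .
\]
By adjunction, the restriction map
\[
H^0\big(X_j,K_{X_j}+(n-j)H\big)\longrightarrow H^0\big(X_{j+1},K_{X_{j+1}}+(n-j-1)H\big)
\]
is onto. So $H^0(X,K_X+nH)$ maps onto $H^0(\Gamma,K_\Gamma+H)$. The latter system has no base points, because $\deg H|_\Gamma=d\ge2$. Thus the base locus of $|K_X+nH|$ is disjoint from $\Gamma$.

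Resolve the base ideal by a modification $\tau:X'\to X$ that is an isomorphism near $\Gamma$. Write $\tau^*(K_X+nH)=L+F$, where $L$ has no base points and $F$ is effective and disjoint from $\Gamma$. With $H'=\tau^*H$, we have $L\cdot H'^{\,n-1}=2g-2+d$. If $m\ge n$, the class
\[
3\tau^*K_X-(L+mH')=2\tau^*(K_X-mH)+(m-n)H'+F
\]
is effective. Since $L$ and $H'$ are nef,
\[
3^n\vol(X)\ \ge\ (L+mH')^n\ \ge\ n\,m^{n-1}\,L\cdot H'^{\,n-1}.
\]
The lemma now follows from \eqref{RH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\deg B\ge1$ and $\vol(X)\ge1$, it suffices to treat $m$ larger than a constant depending on $n$ and $\epsilon$. Put $r=m^{-1+\epsilon/2}$. By Lemma \ref{density} and Proposition \ref{hole}, every ball of radius $r$ meets $B$.

Below, $c_1,c_2,c_3$ are positive constants depending only on $n$. A maximal $4r$-separated subset of $\PP^n$ has at least $c_1r^{-2n}$ points. The balls of radius $2r$ around these points are disjoint, and each contains a ball of radius $r$ centered on $B$. By Lelong's inequality, the $(2n-2)$-dimensional volume of $B$ in each of them is at least $c_2r^{2n-2}$. The total volume of $B$ is $c_3\deg B$. Therefore
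\[
\deg B\ \ge\ \frac{c_1c_2}{c_3}\,r^{-2}=\frac{c_1c_2}{c_3}\,m^{2-\epsilon}.
\]
The estimate for $\vol(X)$ follows from Lemma \ref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $M\subset X$ be compactifiable of dimension two, with Bergman metric of constant holomorphic sectional curvature $c$. The space $A^2(M)=H^0(X,K_X)$ is finite-dimensional. If $c\le0$, then in Bochner coordinates $k_M$ equals $|h|^2e^{|z|^2}$, or $|h|^2(1-|z|^2)^{-\lambda}$ with $\lambda>0$, for a nowhere zero holomorphic $h$. In either case the matrix of Taylor coefficients of $k_M/|h|^2$ has infinite rank, which is impossible. Hence $c=2/m$, and
\[
p_g(X)=\dim A^2(M)=\tfrac12(m+1)(m+2).
\]

Take $X$ projective as in Section 2. By Lemma \ref{volume}, $X$ is of general type. Its minimal model $S$ satisfies the Bogomolov--Miyaoka--Yau inequality $K_S^2\le9\chi(\mathcal O_S)$ \cite{Mi,Yau}. Thus
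\[
\vol(X)=K_S^2\ \le\ 9\big(p_g(X)+1\big)\ \le\ 36\,m^2 .
\]
Theorem \ref{thm2} with $\epsilon=\frac12$ gives $\vol(X)\ge c(2,\frac12)\,m^{5/2}$. So $m$ is bounded by an absolute constant.
\end{proof}

\section{Affine curves with Bergman curvature $1$, $2/3$ and $1/2$}

Let $P$ be a polynomial of degree $2m+4$ with simple roots, and let
\[
M_P=\{(z,y)\in\CC^2:\ y^2=P(z),\ y\ne0\}.
\]
This smooth affine curve is a hyperelliptic curve of genus $m+1$ with finitely many points removed. The forms $\eta_j=z^j\,dz/y$, $0\le j\le m$, are a basis of $A^2(M_P)$. Writing $dA$ for Lebesgue measure on $\CC$, we have
\begin{equation}\label{gram}
(\eta_j,\eta_l)=4\int_{\CC}\frac{z^j\ov z^{\,l}}{|P(z)|}\,dA .
\end{equation}
Suppose that, for some $C>0$,
\begin{equation}\label{goal}
(\eta_j,\eta_l)=C\,\delta_{jl}\binom mj^{-1},\qquad0\le j,l\le m .
\end{equation}
The function $z$ is a local coordinate at every point of $M_P$, and in this coordinate $k_{M_P}=C^{-1}|y|^{-2}(1+|z|^2)^m$. The Bergman metric is then well defined and has curvature $2/m$.

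\begin{proof}[Proof of Proposition \ref{prop-ex}]
The case $m=1$ is in \cite{HL2}. For the other cases we arrange \eqref{goal}.

Let $m=2$ or $3$, and put $k=m+2$. For $0<a<1$, set
\[
P_a(z)=(z^k-a^k)(1-a^kz^k),\qquad I_j(a)=\int_{\CC}\frac{|z|^{2j}}{|P_a(z)|}\,dA .
\]
The substitution $z\mapsto e^{2\pi i/k}z$ shows that the matrix \eqref{gram} is diagonal. The substitution $z\mapsto1/z$ shows that $I_j=I_{m-j}$. Since $m\le3$, condition \eqref{goal} reduces to the single equation $I_1(a)/I_0(a)=1/m$. The roots of $P_a$ are simple and vary continuously, so this quotient is continuous on $(0,1)$.

As $a\to1$, we have $I_0(a)\to\infty$ by Fatou's lemma, because $|z^k-1|^{-2}$ is not integrable. The contributions to $I_0$ and $I_1$ from the complement of any neighborhood of the unit circle remain bounded. Hence $I_1/I_0\to1$.

As $a\to0$, we have $\frac12\le|1-a^kz^k|\le2$ on the unit disc. Integration over $\{|z|<a\}$ gives $I_0\ge c\,a^{2-k}$. By the substitution $z\mapsto1/z$, the part of $I_1$ over $\{|z|>1\}$ equals the part of $I_{m-1}$ over $\{|z|<1\}$. Since $m\ge2$, this is at most the part of $I_1$ over $\{|z|<1\}$. Putting $z=a\zeta$ and using $k\ge4$, we obtain
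\[
I_1\ \le\ 4a^{4-k}\int_{|\zeta|<1/a}\frac{|\zeta|^2}{|\zeta^k-1|}\,dA\ \le\ C\,a^{4-k}\log\frac1a .
\]
Hence $I_1/I_0\to0$. By the intermediate value theorem, $I_1/I_0=1/m$ for some $a\in(0,1)$.

Finally let $m=4$. Choose the twelve roots of $P$ to be the vertices of a regular icosahedron in the round sphere $(\PP^1,\omega)$, with no vertex at $\infty$. The function
\[
\rho(z)=\frac{(1+|z|^2)^6}{|P(z)|}
\]
is a constant divided by the product of the chordal distances from $z$ to the vertices. It is therefore invariant under the rotation group of the icosahedron. This group has no nonzero invariant spherical harmonic of degree $1,\dots,5$; see \cite{DGS} for the corresponding design, and \cite{So}. Averaging over the group shows that $\int\psi\rho\,d\sigma=0$ for $\psi\in H_1\oplus\dots\oplus H_4$. So $\rho\,\sigma$ agrees on $\E_4$ with a positive multiple of $\sigma$. By \eqref{gram}, $(\eta_j,\eta_l)$ is a fixed multiple of
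\[
\int_{\PP^1}\frac{z^j\ov z^{\,l}}{(1+|z|^2)^4}\,\rho\,d\sigma ,
\]
and \eqref{goal} follows from \eqref{moments}.
\end{proof}

\end{document}
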